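\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,url}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\oB}{\overline{B}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[A short proof of Luna's fundamental lemma]
{A short proof of Luna's fundamental lemma for diagonalizable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
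We give a short proof of the theorem of Abramovich and Temkin that decides when
a morphism of locally noetherian schemes, equivariant for a diagonalizable
group, is pulled back from the quotients, and that descends its properties to
the quotients. The criterion is deduced from a Nakayama lemma for graded
subalgebras. The lci property descends because the second Andr\'e--Quillen
homology of the morphism of quotients is a direct summand of that of the
original morphism, taken with suitable coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Luna's fundamental lemma}
Let a group $G$ act on schemes $X$ and $X'$, with quotients $Y$ and $Y'$. An
equivariant morphism $f\colon X'\to X$ gives a commutative square
$$
\xymatrix{X'\ar[r]^f\ar[d]_{q'} & X\ar[d]^q\\ Y'\ar[r]^{g} & Y}
$$
with $g=f\sslash G$. One wants to read off from $f$ whether the square is
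cartesian, and which properties $g$ has. Luna \cite{Luna} did this for \'etale
morphisms of complex varieties and reductive $G$. Abramovich and Temkin
\cite{AT} did it for all morphisms of locally noetherian schemes and
diagonalizable $G$. The purpose of this note is to prove their theorem, in its
full generality, by a direct argument with graded rings.

\subsection{The setting}\label{Sec:setting}
Our terminology is that of \cite{AT}. Fix a finitely generated abelian group $L$
and put $G=\bfD_L=\Spec\ZZ[L]$, so that $G$-actions on $\Spec A$ are the same as
gradings $A=\bigoplus_{d\in L}A_d$. An action on $X$ is {\em relatively affine}
if $X$ admits an invariant affine morphism to some scheme. It then has a
categorical quotient $q\colon X\to Y=X\sslash G$, which over each affine open of
$Y$ is of the form $\Spec A\to\Spec A_0$. Each fiber of $q$ has exactly one
closed orbit (see \S\ref{Sec:orbits}), and such orbits are called {\em special}.
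We write $I_X\subseteq G\times X$ for the stabilizer group scheme and $G_x$ for
its fiber at $x$.

The morphism $f$ is {\em strongly equivariant} if the square above is cartesian.
It {\em strongly satisfies} a property $P$ if, in addition, $g$ satisfies $P$. An
equivariant morphism that maps special orbits into special orbits is called
\begin{itemize}
\item {\em inert} if $I_{X'}=I_X\times_XX'$;
\item {\em fiberwise inert} if the action of $G_x$ on
$X'_x=X'\times_X\Spec k(x)$ is trivial for all $x\in X$;
\item {\em pointwise inert} if $G_{x'}=G_x\otimes_{k(x)}k(x')$ for all
$x'\in X'$, where $x=f(x')$.
\end{itemize}
By restriction to fibers and then to points, each of these three conditions
implies the next.

A morphism of locally noetherian schemes is {\em regular} if it is flat with
geometrically regular fibers. We use {\em lci} in the sense of Avramov
\cite{Avramov}, and {\em syntomic} means flat and lci. None of these three
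notions includes a finite type assumption.

\subsection{The main result}
The following is \cite[Theorem~5.6.4]{AT}, which contains
\cite[Theorem~1.3.1]{AT}.

\begin{theorem}[Abramovich--Temkin; see \S\ref{Sec:proof}]\label{Th:main}
Suppose that $G$ acts relatively affinely on locally noetherian schemes $X$ and
$X'$. Let $f\colon X'\to X$ be equivariant and put $g=f\sslash G$.

(i) For $f$ to be strongly equivariant it is necessary and sufficient that $f$
be fiberwise inert and that each special orbit of $X'$ have a point $x'$ for
which $H_1(\LL_{X'/X}\otimes^{\rm L}k(x'))$ is a trivial representation of
$G_{x'}$.

(ii) If $P$ stands for ``regular'', ``smooth'', ``\'etale'' or ``open
embedding'', then these four conditions are equivalent:
\begin{enumerate}
\item $f$ satisfies $P$ and is pointwise inert;
\item $f$ satisfies $P$ and is inert;
\item $f$ satisfies $P$ and is strongly equivariant;
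\item $f$ strongly satisfies $P$.
\end{enumerate}

(iii) Suppose that $f$ is strongly equivariant. If $f$ is lci, then so is $g$. If
$g$ is lci and is $\Tor$-independent of $q$, then $f$ is lci. Finally, $f$ is
syntomic if and only if $g$ is.
\end{theorem}

\subsection{Comparison with the literature}
The proof in \cite{AT} divides first by the stabilizer of a special orbit and
then by a free action. In the first step it passes to completions, splits
formally smooth homomorphisms with the help of Cohen rings, and constructs
graded Cohen factorizations. We need none of these steps.

The closest work to ours is that of Rydh \cite{Rydh}, who proves a more general
theorem, for stacks with good moduli spaces. It also extends results of Alper
\cite{Alper} on \'etale morphisms and of Edidin \cite{Edidin} on regular
embeddings. Rydh shows first that $X'\to X\times_YY'$ is a closed embedding and
then, by Nakayama's lemma, that its ideal vanishes. We take this two-step plan
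from him. The observations that flatness descends, and that it makes the
condition on $H_1$ superfluous, are also his. We do not recover his results on
stacks.

What we gain is economy at three points. The closed embedding is obtained from a
single lemma on graded rings, with no use of the theory of good moduli spaces.
The finite generation of $A$ over $A_0$ need not be known beforehand, because
the same lemma supplies it. And the descent of the lci property, to which
\cite{Rydh} devotes separate sections on regular immersions and on complete
intersections, is reduced to splitting one complex. Part (ii) is proved without
the cotangent complex.

\subsection{Auxiliary results}
The two statements that carry the proof are the following.

\subsubsection{Generation of graded rings}
Let $B$ be a noetherian $L$-graded ring with a unique maximal homogeneous ideal
$n$. By Proposition~\ref{Prop:generation}, a graded $B_0$-subalgebra $S$ with
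$B=S+(S\cap n)B$ is all of $B$. The proof compares two filtrations by means of
Krull's intersection theorem. This is the classical argument of Chevalley's
lemma; comparisons of the same kind are made in \cite{Luna}, \cite{AHR} and
\cite[\S4.5]{AT}.

\subsubsection{Descent along split homomorphisms}
Let $R\to A$ be a ring homomorphism that splits as a map of $R$-modules. By
Proposition~\ref{Prop:descent}, $H_2(R,S,N)$ is a direct summand of
$H_2(A,A\otimes_RS,A\otimes_RN)$ for every $R$-algebra $S$ and every $S$-module
$N$. No group appears here, and no $\Tor$-independence is assumed. We know of no
reference for this statement.

\subsubsection{What is quoted}
Beyond the definitions above and textbook commutative algebra, we use three
general facts on the cotangent complex, stated in \S\ref{Sec:cotangent}, and the
fiberwise descriptions of the properties in (ii), stated in the proof of
Lemma~\ref{Lem:transfer}. None of them involves a group action. The elementary
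facts on graded rings that we share with \cite[\S\S4.3, 4.4, 5.5]{AT} are proved
again below.

\section{Descent along split homomorphisms}

\subsection{The cotangent complex in low degrees}\label{Sec:cotangent}
For a ring homomorphism $R\to S$ and an $S$-module $N$, put
$H_i(R,S,N)=H_i(\LL_{S/R}\otimes^{\rm L}_SN)$.

\subsubsection{Presentations}
Write $S=P/J$, where $P$ is a polynomial $R$-algebra in any number of variables,
and let $K$ be the Koszul complex over $P$ on any family of generators of $J$.
Then
\begin{align}
H_1(R,S,N)&=\Ker\bigl(J\otimes_PN\to\Omega_{P/R}\otimes_PN\bigr),\label{Eq:H1}\\
H_2(R,S,N)&=\Ker\bigl(H_1(K)\otimes_PN\to K_1\otimes_PN\bigr).\label{Eq:H2}
\end{align}
The first map is induced by $J\to\Omega_{P/R}$, $r\mapsto dr$, and the second by
the inclusion of the cycles in $K_1$. The identification \eqref{Eq:H1} is
functorial in the presentation. These are the formulas of Lichtenbaum and
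Schlessinger \cite{LS}; for the comparison with $\LL_{S/R}$ see
\cite[Chapter~XV]{Andre} or \cite[Tag 09AM]{stacks}.

\subsubsection{Base change}\label{Sec:basechange}
Let $A$ be an $R$-algebra with $\Tor_i^R(A,S)=0$ for all $i>0$, and put
$B=A\otimes_RS$. Then $H_i(A,B,M)=H_i(R,S,M)$ for all $i$ and all $B$-modules $M$
\cite[IV.54]{Andre}.

\subsubsection{The lci criterion}\label{Sec:lci}
A homomorphism of noetherian rings $R\to S$ is lci if and only if $H_2(R,S,N)=0$
for all $S$-modules $N$ \cite[(1.2)]{Avramov}. This is the only way in which the
definition of lci will enter.

\subsection{Descent}
Parts (i) and (ii) of the next proposition are known for all pure homomorphisms,
see \cite[Tag 08XD]{stacks}. In the split case the proofs are immediate.

\begin{proposition}\label{Prop:descent}
Let $A$ be an $R$-algebra such that $A=R\oplus E$ as an $R$-module, the first
summand being the structure map. Let $S$ be an $R$-algebra and put
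$B=A\otimes_RS$.

(i) If $B$ is flat over $A$, then $S$ is flat over $R$.

(ii) If $B$ is of finite type over $A$, then $S$ is of finite type over $R$.

(iii) For each $S$-module $N$, the module $H_2(R,S,N)$ is a direct summand of
$H_2(A,B,A\otimes_RN)$.
\end{proposition}

\begin{proof}
(i) An ideal $\fa\subseteq R$ is a direct summand of $\fa A=\fa\oplus\fa E$. So
both arrows in
$$\fa\otimes_RS\longrightarrow\fa A\otimes_RS=\fa A\otimes_AB\longrightarrow B$$
are injective. Their composition factors through $\fa\otimes_RS\to S$, which is
therefore injective.

(ii) The $A$-algebra $B$ is generated by finitely many elements of $S$. If $S'$ is
the $R$-subalgebra of $S$ that they generate, then $A\otimes_R(S/S')=0$, and this
module has $S/S'$ as a direct summand.

(iii) Choose $P$, $J$ and $K$ as in \S\ref{Sec:cotangent}, and put
$P'=A\otimes_RP$. By right exactness of the tensor product, $B=P'/JP'$. So the
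same family of generators gives a presentation of $B$ over $A$, with Koszul
complex $K'=A\otimes_RK$. Since $A\otimes_RN=P'\otimes_PN$, formula
\eqref{Eq:H2} reads
$$H_2(A,B,A\otimes_RN)=\Ker\bigl(H_1(K')\otimes_PN\to K'_1\otimes_PN\bigr).$$
As a complex of $P$-modules, $K'=K\oplus(E\otimes_RK)$. The displayed map
respects this decomposition, and its kernel on the first summand is
$H_2(R,S,N)$.
\end{proof}

\begin{remark}
The choice of coefficients in (iii) matters. Let $A=k[u,v]/(u^2v)$, with $u$ and
$v$ of degrees $1$ and $-1$. Put $R=A_0=k[w]/(w^2)$, where $w=uv$, and $S=R/(w)$.
With $P=R$ and the generator $w$, we get $H_1(K)=wR$ and $H_1(K')=uA$. With
coefficients in the residue field of the origin, the map
$H_2(R,S,k)\to H_2(A,B,k)$ kills the nonzero class of $w=v\cdot u$.
\end{remark}

\section{$L$-graded rings}

\subsection{$L$-local rings}

\subsubsection{The definition}
We call an $L$-graded ring $A$ {\em $L$-local} if $A_0$ is local, say with
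maximal ideal $m_0$. An element $a\in A_d$ is then a non-unit if and only if
$aA_{-d}\subseteq m_0$. So the non-units of $A_d$ form a subgroup $m_d$, and
$m=\bigoplus_dm_d$ is the unique maximal homogeneous ideal of $A$. We record this
by writing $(A,m)$. Every nonzero homogeneous element of $A/m$ is a unit.

\begin{lemma}\label{Lem:basic}
Let $A$ be an $L$-graded ring.

(i) If $A$ is noetherian, then $A_0$ is noetherian and each $A_d$ is a finite
$A_0$-module.

(ii) If $(A,m)$ is $L$-local and $M$ is a finitely generated graded $A$-module
with $M=mM$, then $M=0$.

(iii) If $(A,m)$ is $L$-local, then every graded $A/m$-module is free.
\end{lemma}

\begin{proof}
(i) An $A_0$-submodule $M\subseteq A_d$ equals $MA\cap A_d$. So these submodules
satisfy the ascending chain condition.

(ii) Let $e_1,\dots,e_r$ be a shortest list of homogeneous generators, and suppose
that $r>0$. Then $e_1=\sum a_ie_i$ with $a_i\in m$ homogeneous and $a_1\in m_0$.
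As $1-a_1$ is a unit, $e_1$ can be omitted, a contradiction.

(iii) Take a maximal linearly independent family of homogeneous elements. Any
other homogeneous element $e$ has a multiple $ae$ in their span with $a\ne0$.
Passing to a component, we may take $a$ homogeneous, hence invertible.
\end{proof}

\subsection{Orbits and stabilizers}
Let $A$ be an $L$-graded ring and $x$ a point of $\Spec A$. The orbit map
$G\times\Spec k(x)\to\Spec A$ is given by
$$A\to k(x)[L],\qquad a\mapsto a(x)[d]\quad\text{for }a\in A_d.$$
Let $\Gamma_x$ be the monoid of those $d\in L$ for which some element of $A_d$
does not vanish at $x$, and let $L_x$ be the group that it generates.

\subsubsection{Special orbits}\label{Sec:orbits}
The kernel $p_x$ of the map above is generated by the homogeneous elements that
vanish at $x$. The closure of the orbit of $x$ is $V(p_x)$, and the orbit itself,
obtained by removing the smaller orbit closures, consists of the points $z$ with
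$p_z=p_x$.

Suppose that $(A,m)$ is $L$-local. Then $p_z\subseteq m$ for all $z$, with
equality exactly when $z\in V(m)$. Thus $V(m)$ is a closed orbit, it lies over the
closed point of $\Spec A_0$, and it is contained in every orbit closure. For
general $A$, we apply this to the localization at a point of $\Spec A_0$. We find
that the fiber over that point is nonempty and has a unique closed orbit.

\begin{lemma}\label{Lem:special}
The point $x$ lies in a special orbit if and only if $\Gamma_x$ is a group.
\end{lemma}

\begin{proof}
Localizing $A_0$ at the image of $x$ does not change $\Gamma_x$, so we may assume
that $(A,m)$ is $L$-local and that $x$ lies over $m_0$. If $x\in V(m)$, then
$\Gamma_x$ is the group of degrees of the homogeneous units. Conversely, let
$\Gamma_x$ be a group, and let $a\in A_d$ with $a(x)\ne0$. There is $a'\in A_{-d}$
with $a'(x)\ne0$. Then $aa'\notin m_0$, so $a$ is a unit. Hence $x\in V(m)$.
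\end{proof}

\subsubsection{Stabilizers}\label{Sec:stabilizers}
The subgroup $G_x$ is cut out by the equations $a(x)([d]-1)=0$ for $a\in A_d$, so
$G_x=\Spec k(x)[L/L_x]$. Its representations are the $L/L_x$-graded vector
spaces. In particular, subrepresentations, quotients and extensions of trivial
representations are trivial.

For a graded $A$-module $M$, the representation $M\otimes_Ak(x)$ is graded by
placing the image of $M_d$ in degree $d\bmod L_x$. The next lemma is how we use
all the hypotheses on stabilizers.

\begin{lemma}\label{Lem:fiber}
Let $(A,m)$ be $L$-local, let $x\in V(m)$, and let $M$ be any graded $A$-module. If
$G_x$ acts trivially on $M\otimes_Ak(x)$, then $M=AM_0+mM$.
\end{lemma}

\begin{proof}
Put $N=M/(AM_0+mM)$. For $d\in L_x$ there is a unit $u\in A_d$, so $M_d=uM_0$ and
$N_d=0$. Hence $N\otimes_Ak(x)$ has no component of degree zero. It is a quotient
of a trivial representation, so it vanishes. As $N$ is free over $A/m$ by
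Lemma~\ref{Lem:basic}(iii), we get $N=0$.
\end{proof}

\subsection{A Nakayama lemma for subalgebras}

\begin{proposition}\label{Prop:generation}
Let $(B,n)$ be a noetherian $L$-local ring and let $S\subseteq B$ be a graded
$B_0$-subalgebra. If $B=S+(S\cap n)B$, then $S=B$.
\end{proposition}

\begin{proof}
Put $\fa=S\cap n$. Multiplying the hypothesis by $\fa^i$ gives
$\fa^iB\subseteq S+\fa^{i+1}B$. By induction, $B=S+n^i$ for all $i$.

Let $\oB=B/n_0B$. The graded module $N=\bigcap_in^i\oB$ satisfies $N=nN$ by the
Artin--Rees lemma, so $N=0$ by Lemma~\ref{Lem:basic}(ii). Fix $d\in L$. The
$B_0/n_0$-vector space $\oB_d=B_d/n_0B_d$ is finite-dimensional by
Lemma~\ref{Lem:basic}(i). Its subspaces $(n^i\oB)_d$ decrease and have zero
intersection, so they vanish for large $i$. Therefore $B_d=S_d+n_0B_d$, and
Nakayama's lemma over $B_0$ gives $B_d=S_d$.
\end{proof}

A first consequence is the local case of a theorem of Goto and Yamagishi
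\cite{GY}.

\begin{corollary}\label{Cor:fg}
A noetherian $L$-local ring $(A,m)$ is a finitely generated $A_0$-algebra.
\end{corollary}

\begin{proof}
Choose homogeneous generators $a_1,\dots,a_r$ of $m$, and homogeneous units
$u_1,\dots,u_s$ whose degrees generate the group of degrees of all homogeneous
units. Put $S=A_0[a_1,\dots,a_r,u_1^{\pm1},\dots,u_s^{\pm1}]$. Every homogeneous
unit lies in $S$, and every other homogeneous element lies in $m=(S\cap m)A$. So
$S=A$ by Proposition~\ref{Prop:generation}.
\end{proof}

\subsection{The local fundamental lemma}

\subsubsection{A presentation in degree zero}\label{Sec:presentation}
Let $A\to B$ be a homomorphism of $L$-graded rings, and consider
$$\rho\colon C=A\otimes_{A_0}B_0\longrightarrow B.$$
Let $P=A[t_b\mid b\in B_0]$, with all $t_b$ of degree zero. Sending $t_b$ to $b$
defines a surjection $P\to C$. Put $J=\Ker(P\to B)$.

Assume that $\rho$ is surjective, and let $x'\in\Spec B$. By \eqref{Eq:H1} we have
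an exact sequence
$$0\to H_1(A,B,k(x'))\to J\otimes_Pk(x')\to\Omega_{P/A}\otimes_Pk(x').$$
It is $G_{x'}$-equivariant, by the functoriality of \eqref{Eq:H1} applied to the
coactions on $A$, $P$ and $B$. The last term is spanned by the invariant elements
$dt_b$. Hence
\begin{equation}\label{Eq:trivial}
G_{x'}\text{ acts trivially on }H_1(A,B,k(x'))\iff
G_{x'}\text{ acts trivially on }J\otimes_Pk(x').
\end{equation}

\begin{theorem}\label{Th:local}
Let $(A,m)$ and $(B,n)$ be noetherian $L$-local rings and $A\to B$ a graded
homomorphism. Let $x'\in V(n)$ be a point whose image $x$ lies in $V(m)$, and
suppose that $G_x$ acts trivially on $B\otimes_Ak(x)$. Then $\rho$ is surjective.
It is an isomorphism if one of the following holds:

(a) $B$ is flat over $A$;

(b) $G_{x'}$ acts trivially on $H_1(A,B,k(x'))$.
\end{theorem}

\begin{proof}
The homogeneous ideal $mB$ vanishes at $x'$, so $mB\subseteq n$. By
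Lemma~\ref{Lem:fiber} we have $B=\rho(C)+mB$. So
Proposition~\ref{Prop:generation} applies to $S=\rho(C)$ and shows that $\rho$ is
surjective.

Since $C_0=B_0$, the ring $C$ is $L$-local and $I=\Ker\rho$ has $I_0=0$. The
maximal homogeneous ideal of $C$ is $n_C=\rho^{-1}(n)$, and it contains $mC$. By
Corollary~\ref{Cor:fg} the ring $C$ is of finite type over $B_0$, hence
noetherian. By Lemma~\ref{Lem:basic}(ii) it remains to prove that $I=n_CI$.

(a) By flatness, $I\otimes_Ak(x)$ embeds in
$C\otimes_Ak(x)=k(x)\otimes_{A_0}B_0$, on which $G_x$ acts trivially.
Lemma~\ref{Lem:fiber}, applied over $A$, gives $I=AI_0+mI\subseteq n_CI$.

(b) View $x'$ as a point of $V(n_C)\subseteq\Spec C$; its stabilizer is unchanged.
Since $J$ maps onto $I$, \eqref{Eq:trivial} shows that $G_{x'}$ acts trivially on
$I\otimes_Ck(x')$. Lemma~\ref{Lem:fiber}, applied over $C$, gives
$I=CI_0+n_CI=n_CI$.
\end{proof}

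\section{Luna's fundamental lemma}
In this section $f\colon X'\to X$ and $g\colon Y'\to Y$ are as in
Theorem~\ref{Th:main}. By a {\em chart} we mean a pair of affine opens
$\Spec B_0\subseteq Y'$ and $\Spec A_0\subseteq Y$ such that $g$ maps the first
into the second. Their preimages in $X'$ and $X$ are spectra of noetherian graded
rings $B$ and $A$. By Lemma~\ref{Lem:basic}(i), $Y$ and $Y'$ are locally
noetherian. The morphism $f$ is strongly equivariant if and only if
$\rho\colon A\otimes_{A_0}B_0\to B$ is an isomorphism on every chart.

\subsection{Inert morphisms}

\begin{lemma}\label{Lem:necessary}
If $f$ is strongly equivariant, then it is inert, and $G_{x'}$ acts trivially on
$H_1(\LL_{X'/X}\otimes^{\rm L}k(x'))$ for every $x'\in X'$.
\end{lemma}

\begin{proof}
The group acts on $X'=X\times_YY'$ through the first factor, so
$I_{X'}=I_X\times_XX'$. On a chart we have $B_d=A_dB_0$ for all $d$, hence
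$\Gamma_{x'}=\Gamma_{f(x')}$. By Lemma~\ref{Lem:special}, $f$ maps special orbits
into special orbits, so it is inert.

In the notation of \S\ref{Sec:presentation}, we have $P=A\otimes_{A_0}P_0$ and
$B=A\otimes_{A_0}(P_0/J_0)$. So $J=J_0P$, and the last claim follows from
\eqref{Eq:trivial}.
\end{proof}

\begin{lemma}\label{Lem:reduced}
If $f$ is pointwise inert and has reduced fibers, then it is fiberwise inert.
\end{lemma}

\begin{proof}
Work on a chart. Let $x\in\Spec A$, and let $b\in B_d$ with $d\notin L_x$. Every
point $x'$ above $x$ has $L_{x'}=L_x$, so $b(x')=0$. Thus the image of $b$ in the
reduced ring $B\otimes_Ak(x)$ is nilpotent, hence zero. So the $L/L_x$-grading of
this ring is trivial.
\end{proof}

\subsection{Properties of the quotient morphism}

\begin{lemma}\label{Lem:transfer}
Suppose that $f$ is strongly equivariant, and let $P$ be one of the properties
flat, locally of finite type, regular, smooth, \'etale, open embedding. Then $f$
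satisfies $P$ if and only if $g$ does.
\end{lemma}

\begin{proof}
The first two properties are stable under base change. They descend by
Proposition~\ref{Prop:descent}(i) and (ii), since on each chart $A_0$ is a direct
summand of $A$.

For the other four we use two standard facts. First, a morphism of locally
noetherian schemes satisfies $P$ if and only if it is flat, it is locally of
finite type (omit this when $P$ is ``regular''), and each fiber satisfies $P$ over
its residue field. For regular morphisms this is the definition, and for the
others see \cite[$\rm IV_4$, 17.5.1, 17.6.2, 17.9.1]{ega}. Second, if $Z$ is
locally noetherian over a field $k$ and $k'/k$ is a finitely generated extension,
then $Z\to\Spec k$ satisfies $P$ if and only if $Z\otimes_kk'\to\Spec k'$ does
\cite[$\rm IV_2$, 2.7.1, \S6.7 and $\rm IV_4$, 17.7.3]{ega}.

So we need only compare the fibers. For $x\in X$ with $y=q(x)$, we have
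$X'_x=Y'_y\otimes_{k(y)}k(x)$. The extension $k(x)/k(y)$ is finitely generated by
Corollary~\ref{Cor:fg}, applied after localizing at $y$. As $q$ is surjective
(\S\ref{Sec:orbits}), every fiber of $g$ occurs in this way.
\end{proof}

\subsection{Proof of the main result}\label{Sec:proof}

\subsubsection{Localization}\label{Sec:localization}
Let $y'\in Y'$ and $y=g(y')$. Localizing a chart at $y'$ and $y$, we obtain a
homomorphism $(A,m)\to(B,n)$ of noetherian $L$-local rings with $A_0=\cO_{Y,y}$
and $B_0=\cO_{Y',y'}$. The special orbits over $y$ and $y'$ are $V(m)$ and $V(n)$.
Since $\rho$ is $B_0$-linear, $f$ is strongly equivariant as soon as $\rho$ is an
isomorphism for each of these localizations.

Suppose that $f$ is fiberwise inert, and take any $x'\in V(n)$. Then $x=f(x')$ lies
in $V(m)$, and $G_x$ acts trivially on $B\otimes_Ak(x)$. So Theorem~\ref{Th:local}
applies at $x'$. Moreover,
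$H_1(A,B,k(x'))=H_1(\LL_{X'/X}\otimes^{\rm L}k(x'))$, because the cotangent complex
commutes with localization.

\begin{proof}[Proof of Theorem~\ref{Th:main}]
(i) Necessity is Lemma~\ref{Lem:necessary}. For sufficiency, localize at any $y'$
as in \S\ref{Sec:localization}, and apply Theorem~\ref{Th:local}(b) at the point
$x'\in V(n)$ provided by the hypothesis.

(ii) Conditions (3) and (4) are equivalent by Lemma~\ref{Lem:transfer}. Condition
(3) implies (2) by Lemma~\ref{Lem:necessary}, and (2) implies (1). Assume (1). For
each choice of $P$ the morphism $f$ is flat with reduced fibers. It is then
fiberwise inert by Lemma~\ref{Lem:reduced}, and strongly equivariant by
\S\ref{Sec:localization} and Theorem~\ref{Th:local}(a). This is (3).

(iii) Work on a chart, where $B=A\otimes_{A_0}B_0$, and use the criterion of
\S\ref{Sec:lci}. If $f$ is lci, then for every $B_0$-module $N$ the module
$H_2(A_0,B_0,N)$ is a direct summand of $H_2(A,B,A\otimes_{A_0}N)=0$, by
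Proposition~\ref{Prop:descent}(iii). So $g$ is lci. If $g$ is lci and is
$\Tor$-independent of $q$, then $H_2(A,B,M)=H_2(A_0,B_0,M)=0$ for every $B$-module
$M$, by \S\ref{Sec:basechange}. So $f$ is lci. Finally, $f$ is flat if and only if
$g$ is, by Lemma~\ref{Lem:transfer}, and a flat $g$ is $\Tor$-independent of $q$.
The claim on syntomic morphisms follows.
\end{proof}

\begin{thebibliography}{AHR20}

\bibitem[AHR20]{AHR}
J.~Alper, J.~Hall, and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic
stacks}, Ann. of Math. (2) \textbf{191} (2020), 675--738.

\bibitem[Alp10]{Alper}
J.~Alper, \emph{On the local quotient structure of Artin stacks}, J. Pure Appl.
Algebra \textbf{214} (2010), 1576--1591.

\bibitem[And74]{Andre}
M.~Andr\'e, \emph{Homologie des alg\`ebres commutatives}, Grundlehren Math. Wiss.,
vol.~206, Springer, 1974.

\bibitem[AT15]{AT}
D.~Abramovich and M.~Temkin, \emph{Luna's fundamental lemma for diagonalizable
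groups}, arXiv:1505.00754. Numbering refers to the version of May 2015.

\bibitem[Avr99]{Avramov}
L.~L. Avramov, \emph{Locally complete intersection homomorphisms and a conjecture
of Quillen on the vanishing of cotangent homology}, Ann. of Math. (2)
\textbf{150} (1999), 455--487.

\bibitem[Edi15]{Edidin}
D.~Edidin, \emph{Strong regular embeddings of Deligne--Mumford stacks and
hypertoric geometry}, arXiv:1503.04828.

\bibitem[EGA]{ega}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math.
IH\'ES \textbf{24} (1965) and \textbf{32} (1967).

\bibitem[GY83]{GY}
S.~Goto and K.~Yamagishi, \emph{Finite generation of Noetherian graded rings},
Proc. Amer. Math. Soc. \textbf{89} (1983), 41--44.

\bibitem[LS67]{LS}
S.~Lichtenbaum and M.~Schlessinger, \emph{The cotangent complex of a morphism},
Trans. Amer. Math. Soc. \textbf{128} (1967), 41--70.

\bibitem[Lun73]{Luna}
D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire \textbf{33}
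(1973), 81--105.

\bibitem[Ryd20]{Rydh}
D.~Rydh, \emph{A generalization of Luna's fundamental lemma for stacks with good
moduli spaces}, arXiv:2008.11118.

\bibitem[Sta]{stacks}
The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
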